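\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\fg}{f_{\gamma}}

\title{The Optimal Constant in the Support--Curvature Bound for Brenier Maps}
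\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mu=e^{-V}\dd x$ be a probability measure on $\R^{d}$ with $\mathrm{D}^{2}V\preceq Q$, let $\nu$ be log-concave with compact support $K$, and let $\nabla\Phi$ be the Brenier map from $\mu$ to $\nu$. Gw\'o\'zd\'z proved that $\partial_{vv}\Phi\leq C_{1}\sqrt{\langle Qv,v\rangle}\,w_{K}(v)$, where $w_{K}(v)$ is the width of $K$ along $v$ and $C_{1}=0.4337\ldots$, and conjectured that the best constant is the one-dimensional value $1/\sqrt{2\pi}=0.3989\ldots$.

We characterise the best constant $C_{*}$ and disprove this conjecture. The number $1/C_{*}$ is the infimum of the second derivative over a class of convex functions on $[0,1]$, generated by maxima, averages, and one ordinary differential equation. The bound with $C_{*}$ holds in every dimension, it is sharp in every fixed dimension $d\geq3$, and $1/\sqrt{2\pi}<C_{*}<0.419$. The conjectured bound fails already for a finite Gaussian mixture and the uniform measure on a box in $\R^{3}$.
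\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\nabla\Phi$ be the Brenier map \cite{Brenier,McCann} from a probability measure $e^{-V}\dd x$ with $\mathrm{D}^{2}V\preceq Q$ to a log-concave probability measure with compact support $K$. The target potential may be flat, so Caffarelli's contraction theorem \cite{Caffarelli} does not apply, and a bound on $\mathrm{D}^{2}\Phi$ has to involve the size of $K$. For the Gaussian source and uniform targets, Kolesnikov obtained a bound of order $\sqrt d\,\diam(K)$ and asked for a dimension-free one \cite[Theorem 4.2 and Problem 4.3]{Kolesnikov}.

Gw\'o\'zd\'z answered this question with the support--curvature estimate \cite[Theorem 1.1]{Gwozdz}
\[
\partial_{vv}\Phi\leq C_{1}\sqrt{\langle Qv,v\rangle}\,w_{K}(v)\qquad(v\in\R^{d}),
\]
where $w_{K}(v)$ is the width of $K$ along $v$. It is proved there that $C_{1}<0.463$, and numerical integration gives $C_{1}=0.43375\ldots$. On the line, the best constant is $1/\sqrt{2\pi}$ \cite[Theorem 1.6]{Gwozdz}, and the same value is conjectured for all dimensions in \cite[Question 6.1]{Gwozdz}.

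We show that the best constant is given by an extremal problem on an interval, but not by the one-dimensional transport problem. The transverse variables allow a Brenier potential to take maxima of one-dimensional potentials, and this raises the constant strictly. Two transverse variables already produce the full effect.

\subsection{Notation}

We write $w_{K}(v):=\max_{y,\tilde y\in K}\langle y-\tilde y,v\rangle$, and $\gamma_{d}$ is the standard Gaussian measure on $\R^{d}$. For a convex function $\Phi:\R^{d}\to\R$, the distributional inequality $\partial_{vv}\Phi\leq c$ is used in the equivalent form
\[
\Phi(x+hv)+\Phi(x-hv)-2\Phi(x)\leq ch^{2}\qquad(x\in\R^{d},\ h\in\R),
\]
which is preserved by pointwise limits. The symbol $\partial_{11}$ refers to the first basis vector $e_{1}$.

Let $\Cc:=C([0,1])$, with the uniform norm $\|\cdot\|$, and let $\osc f:=\max f-\min f$. A function $f\in\Cc$ is \emph{$\kappa$-convex} if $f(p)-\kappa p^{2}/2$ is convex. We call it \emph{steep} if it is convex, $f'$ is locally Lipschitz on $(0,1)$, $f'(0+)=-\infty$, and $f'(1-)=+\infty$.

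Let $\varphi$ and $F$ be the density and the distribution function of $\gamma_{1}$, and set
\[
I:=\varphi\circ F^{-1},\qquad \fg:=-I.
\]
Then $\fg'=F^{-1}$ and $\fg''=1/I$. Thus $\fg$ is the potential of the increasing map from the uniform measure on $[0,1]$ to $\gamma_{1}$, and $\min\fg''=\fg''(1/2)=\sqrt{2\pi}$. By concavity, $I(p)\geq\sqrt{2/\pi}\min\{p,1-p\}$.

\subsection{Main results}

For $\tau>0$ and $g\in\Cc$, let $J_{\tau}g$ be the steep solution $f$ of
\begin{equation}\label{eq:J}
\varphi(f')f''=e^{(f-g)/\tau}\qquad\text{on }(0,1).
\end{equation}
It exists and is unique by Lemma \ref{lem:resolvent}, and $J_{\tau}\fg=\fg$. Let $\Kc$ be the smallest closed subset of $\Cc$ which contains $\fg$ and which contains, together with $f$ and $g$, the functions
\begin{equation}\label{eq:operations}
f(p)+ap+b\quad(a,b\in\R),\qquad \max\{f,g\},\qquad \frac{f+g}{2},\qquad J_{\tau}f\quad(\tau>0).
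\end{equation}
All members of $\Kc$ are convex. We define
\begin{equation}\label{eq:Cstar}
\kappa_{*}:=\max\{\kappa\geq0:\text{every }f\in\Kc\text{ is }\kappa\text{-convex}\},\qquad C_{*}:=\frac1{\kappa_{*}}.
\end{equation}

\begin{theorem}[Optimal support--curvature theorem]\label{thm:main}
Let $Q\in\R^{d\times d}$ be symmetric positive definite, and let $\mu=e^{-V}\dd x$ be a probability measure such that $\frac12\langle Qx,x\rangle-V(x)$ is finite and convex on $\R^{d}$. Let $\nu$ be a log-concave probability measure with compact support $K$, and let $\Phi:\R^{d}\to\R$ be convex with $(\nabla\Phi)_{\#}\mu=\nu$. Then
\begin{equation}\label{eq:main}
\partial_{vv}\Phi\leq C_{*}\sqrt{\langle Qv,v\rangle}\,w_{K}(v)\qquad(v\in\R^{d}).
\end{equation}
Consequently, $\Phi\in C^{1,1}(\R^{d})$ and
\begin{equation}\label{eq:main-lip}
\Lip(\nabla\Phi)\leq C_{*}\sqrt{\|Q\|_{\mathrm{op}}}\,\diam(K).
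\end{equation}
In every fixed dimension $d\geq3$, the constant $C_{*}$ is optimal in both estimates. This remains true if $Q=\Id$, the source is a finite mixture of translates of $\gamma_{d}$, and $K$ is a box.
\end{theorem}

The next theorem places $C_{*}$ strictly between the conjectured constant and $C_{1}$.

\begin{theorem}[The size of the constant]\label{thm:size}
We have
\[
\frac1{\sqrt{2\pi}}<C_{*}\leq\left(\int_{\R}\Bigl(\frac{8}{9-e^{-t^{2}/6}}\Bigr)^{3}e^{-t^{2}/2}\dd t\right)^{-1}<0.419.
\]
\end{theorem}

Uniform targets suffice for the strict lower bound.

\begin{theorem}[A counterexample with a uniform target]\label{thm:box}
For every $d\geq3$, there exist a finite mixture $\mu$ of translates of $\gamma_{d}$ and a box $K=[0,1]\times[0,\eta]^{d-1}$ such that the Brenier potential from $\mu$ to the uniform measure on $K$ satisfies
\[
\operatorname*{ess\,sup}_{\R^{d}}\partial_{11}\Phi>\frac{\diam(K)}{\sqrt{2\pi}}>\frac{w_{K}(e_{1})}{\sqrt{2\pi}}.
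\]
\end{theorem}

Such a mixture satisfies the hypothesis of Theorem \ref{thm:main} with $Q=\Id$. Indeed, its density with respect to $\gamma_{d}$ is a sum of exponentials of affine functions, and so it is log-convex.

\subsection{Constants}

Let $C(d)$ be the least constant for which \eqref{eq:main} holds for all admissible data in dimension $d$. Our results and \cite[Theorem 1.6]{Gwozdz} give
\[
\frac1{\sqrt{2\pi}}=C(1)\leq C(2)\leq C(3)=C(4)=\cdots=C_{*}<0.419,\qquad C(1)<C(3).
\]
Hence the constant denoted by $C_{*}^{\mathrm{full}}$ in \cite{Gwozdz} equals $C_{*}$, and the conjecture $C_{*}^{\mathrm{full}}=1/\sqrt{2\pi}$ is false. We do not have a closed formula for $C_{*}$, and we do not estimate the gap $C_{*}-1/\sqrt{2\pi}$ from below. For the best directional constant $C_{*}^{G}$ with source $\gamma_{d}$, we obtain $C_{*}^{G}<0.419$, but we do not decide whether $C_{*}^{G}=1/\sqrt{2\pi}$.

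\subsection{Related works}

\paragraph{Support-controlled bounds.}
The closest work is \cite{Gwozdz}. There, a translated Bregman corrector of $\Phi$ is maximised in both the base point and the translation, and $C_{1}$ is the best value allowed by the resulting scalar criterion \cite[Remark 6.2]{Gwozdz}. For the source $\gamma_{d}$, the same paper proves the sharp bound $\Lip(\nabla\Phi)\leq\diam(K)/\sqrt{2\pi}$. Theorem \ref{thm:box} shows that this bound does not extend to Gaussian mixtures. The corrector method is applied to Lipschitz perturbations in \cite{Gwozdz2}. For the heat flow and Brownian transport maps, dimension-free diameter bounds are due to Mikulincer and Shenfeld \cite{MS1,MS2}.

\paragraph{Entropic regularisation.}
Fathi, Gozlan, and Prod'homme \cite{FGP} proved Caffarelli's theorem by showing that the entropic fixed-point map preserves a class of convex functions (see also \cite{CP}). Gozlan and Sylvestre \cite{GS} combined this approach with the Pr\'ekopa--Leindler inequality to propagate moduli of convexity and smoothness. Section \ref{sec:upper} follows the same idea, but regularises only in the transverse variables. Equation \eqref{eq:J} is an implicit Euler step for the parabolic Monge--Amp\`ere equation, which also describes the small-noise limit of Sinkhorn's algorithm \cite{Berman,DKPS}.

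\paragraph{Concavity maximum principles.}
The three-point function in Section \ref{sec:max} is Korevaar's concavity function \cite{Korevaar}, and we compare it with a modulus of convexity of the kind used in \cite{GS}. From \cite{Gwozdz} we take the idea of using the mixed second derivatives at the extremal point. The envelope argument in Lemma \ref{lem:weights} is a variant of the method of Alvarez, Lasry, and Lions \cite{ALL}.

\subsection{Proof strategy}

Normalise so that $v=e_{1}$, $\langle Qe_{1},e_{1}\rangle=1$, and $K\subset[0,1]\times\R^{d-1}$, and write $y=(p,y')$. Suppose that the source is carried by finitely many lines $\R\times\{z_{k}\}$. The dual potential then has the form
\[
\Psi(p,y')=\max_{k}\bigl(f_{k}(p)+\langle z_{k},y'\rangle\bigr),
\]
and the $f_{k}$ solve ordinary differential equations which are coupled through the masses of the cells of this maximum. By Pr\'ekopa's theorem, these masses are log-concave in $(p,f_{1},f_{2},\ldots)$. After a regularisation, this allows us to express the coupling by maxima and averages, and to solve the system inside $\Kc$. This gives \eqref{eq:main}.

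Conversely, a finite sequence of the operations \eqref{eq:operations} forms a binary tree. We reproduce any such tree by planar cells, which are arranged in nested sectors near a corner of a square. This gives optimality in dimension three.

The upper bound on $C_{*}$ comes from a modulus of convexity which all the operations \eqref{eq:operations} preserve. For the lower bound, we show that $\Kc$ contains functions $\fg\pm\eps\chi+o(\eps)$ for a dense set of $\chi$ which are odd about $1/2$. Such perturbations do not change $f''(1/2)$ to first order. Their maximum, however, is $\fg+\eps|\chi|+o(\eps)$, and for a suitable $\chi$, two applications of $J_{1}$ to this function bring the second derivative below $\sqrt{2\pi}$.

\subsection{Organisation}

Section \ref{sec:class} collects the properties of $J_{\tau}$ and $\Kc$, and Section \ref{sec:max} proves the upper bound on $C_{*}$. The estimates of Theorem \ref{thm:main} are proved in Section \ref{sec:upper}, and their optimality in Section \ref{sec:sharp}. Section \ref{sec:failure} proves Theorem \ref{thm:box} and completes the proof of Theorem \ref{thm:size}. Section \ref{sec:open} lists what remains open.

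\section{The one-dimensional class}\label{sec:class}

\subsection{The resolvent}

Let $\Wc$ be the set of weights of the form
\[
\omega(t)=\max_{1\leq j\leq N}c_{j}\varphi(t-a_{j})\qquad(N\geq1,\ c_{j}>0,\ a_{j}\in\R).
\]

\begin{lemma}[Rearrangement]\label{lem:rearrangement}
Let $\omega\in\Wc$. For every $u\in\Cc$, there is a unique steep function $f=P_{\omega}u$ such that $f(0)=0$ and $\omega(f')f''$ is a constant multiple of $e^{u}$. It belongs to $C^{2}((0,1))$. The map $P_{\omega}:\Cc\to\Cc$ is continuous, it sends sets of bounded oscillation to relatively compact sets, and
\[
\osc P_{\omega}u\leq C_{\omega}\bigl(1+\sqrt{\osc u}\bigr).
\]
\end{lemma}

\begin{proof}
Let $H$ and $U$ be the distribution functions of the probability densities proportional to $\omega$ and $e^{u}$. The condition on $f$ says that $f'=H^{-1}\circ U$. We have $\min\{U(p),1-U(p)\}\geq e^{-\osc u}\min\{p,1-p\}$, and $\omega$ has Gaussian tails. Hence
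\[
|f'(p)|\leq C+\sqrt{2\osc u}+\sqrt{-2\log\min\{p,1-p\}},
\]
where $C$ depends only on $\omega$. The right-hand side is integrable. The assertions follow by integration, dominated convergence, and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lemma}[Resolvent]\label{lem:resolvent}
Let $\omega\in\Wc$, $\tau>0$, and $g\in\Cc$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item The equation $\omega(f')f''=e^{(f-g)/\tau}$ has a unique steep solution $J_{\tau}^{\omega}g$. It belongs to $C^{2}((0,1))$, and $\osc J_{\tau}^{\omega}g\leq C_{\omega,\tau}(1+\sqrt{\osc g})$.
\item If $f$ is steep and $\omega(f')f''\leq e^{(f-g)/\tau}$ almost everywhere, then $f\geq J_{\tau}^{\omega}g$. The same holds with both inequalities reversed.
\item The map $J_{\tau}^{\omega}$ preserves order, commutes with the addition of constants, is nonexpansive, and sends bounded sets to relatively compact sets.
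\item If $\omega=c\varphi(\cdot-a)$, then $J_{\tau}^{\omega}g=J_{\tau}(g-ap+\tau\log c)+ap$. For such $\omega$ and convex $g$, we have $\|J_{\tau}^{\omega}g-g\|\to0$ as $\tau\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rearrangement}, the map $f\mapsto P_{\omega}((f-g)/\tau)$ sends $\{f(0)=0,\ \osc f\leq R\}$ into a relatively compact subset of itself when $R$ is large. Schauder's theorem gives a fixed point, which becomes a solution $h$ after we add a constant. Moreover,
\begin{equation}\label{eq:JP}
h-h(0)=P_{\omega}\bigl((h-g)/\tau\bigr).
\end{equation}
Thus $\osc h\leq C(1+\sqrt{\osc h}+\sqrt{\osc g})$, which implies the bound in (i).

Let $f$ be as in (ii), and set $H(t):=\int_{-\infty}^{t}\omega$. The function $D:=H(f')-H(h')$ extends continuously to $[0,1]$ and vanishes at both endpoints. Suppose that $(\alpha,\beta)$ is a component of $\{f<h\}\cap(0,1)$. Then $D'<0$ almost everywhere on it. Either $\alpha=0$, or $f(\alpha)=h(\alpha)$ and $f'(\alpha)\leq h'(\alpha)$. In both cases, $D(\alpha)\leq0$. Similarly, $D(\beta)\geq0$, which is a contradiction. The reversed statement has the same proof. This gives (ii), uniqueness, and the first three assertions of (iii). The last one follows from \eqref{eq:JP}.

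The formula in (iv) is checked by substitution, and it reduces the limit to the case $\omega=\varphi$. If $g$ is steep and $|\log(\varphi(g')g'')|\leq L$ almost everywhere, then (ii), applied to $g\pm L\tau$, gives $\|J_{\tau}g-g\|\leq L\tau$. By (iii), it remains to see that such functions are dense among the convex members of $\Cc$. It suffices to approximate $g\in C^{2}([0,1])$ with $g''>0$. Let $U$ be the continuous function which equals $F(g')$ on $[\delta,1-\delta]$, is affine on the two remaining intervals, and satisfies $U(0)=0$ and $U(1)=1$. A suitable primitive of $F^{-1}(U)$ has the required properties and is within $O(\delta)$ of $g$.
\end{proof}

\subsection{Further invariance properties}

The set $\Kc$ is convex, because it is closed and contains midpoints. The next two lemmas show that it also accounts for general targets and general sources.

\begin{lemma}[Convex functions of members]\label{lem:composition}
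Let $G:[0,1]\times\R^{N}\to\R$ be continuous and convex, with $G(p,\xi)\leq\max_{j}\xi_{j}+C$. If $f_{1},\ldots,f_{N}\in\Kc$, then $G(\cdot,f_{1},\ldots,f_{N})\in\Kc$.
\end{lemma}

\begin{proof}
If $ap+b+\langle q,\xi\rangle$ is an affine minorant of $G$, then $\langle q,\xi\rangle\leq\max_{j}\xi_{j}$ for all $\xi$, so $q$ is a probability vector. Hence $ap+b+\sum_{j}q_{j}f_{j}\in\Kc$. On a compact set, $G$ is a uniform limit of finite maxima of affine minorants.
\end{proof}

\begin{lemma}[General weights]\label{lem:weights}
We have $J_{\tau}^{\omega}\Kc\subset\Kc$ for all $\omega\in\Wc$ and $\tau>0$.
\end{lemma}

\begin{proof}
Let $g\in\Kc$ and $f:=J_{\tau}^{\omega}g$, and set $\underline f:=\sup\{k\in\Kc:k\leq f\}$. This function is finite, convex, and lower semicontinuous on $[0,1]$, and therefore continuous. The family in the supremum is closed under maxima, so Dini's theorem gives $\underline f\in\Kc$. We show that $\underline f\geq f$.

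Write $\omega=\max_{j}\omega_{j}$ with $\omega_{j}=c_{j}\varphi(\cdot-a_{j})$. Fix $j$, and for $0<\sigma<\tau$, set
\[
k:=\Bigl(1-\frac\sigma\tau\Bigr)f+\frac\sigma\tau g,\qquad
\underline k:=\Bigl(1-\frac\sigma\tau\Bigr)\underline f+\frac\sigma\tau g,\qquad
h_{\sigma}:=J_{\sigma}^{\omega_{j}}\underline k.
\]
By Lemma \ref{lem:resolvent}(iii) and (iv), $h_{\sigma}\in\Kc$, and $h_{\sigma}\to\underline f$ uniformly as $\sigma\downarrow0$. Since $\omega_{j}(f')f''\leq e^{(f-g)/\tau}=e^{(f-k)/\sigma}$, comparison gives $f\geq J_{\sigma}^{\omega_{j}}k\geq h_{\sigma}$. Therefore $h_{\sigma}\leq\underline f$, and
\[
\omega_{j}(h_{\sigma}')h_{\sigma}''=e^{(h_{\sigma}-\underline k)/\sigma}\leq e^{(\underline f-\underline k)/\sigma}=e^{(\underline f-g)/\tau}.
\]
Let $H_{j}(t):=\int_{-\infty}^{t}\omega_{j}$. The functions $H_{j}(h_{\sigma}')$ increase from $0$ to $c_{j}$ on $[0,1]$, with derivatives at most $e^{(\underline f-g)/\tau}$. Along a subsequence, they converge uniformly to a Lipschitz function with the same properties. This limit equals $H_{j}(\underline f')$, because derivatives of convex functions converge wherever the limit function is differentiable. Hence $\underline f$ is steep and $\omega_{j}(\underline f')\underline f''\leq e^{(\underline f-g)/\tau}$ almost everywhere. We take the maximum over $j$ and apply Lemma \ref{lem:resolvent}(ii).
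\end{proof}

\section{Maximum principle estimates}\label{sec:max}

\subsection{The three-point estimate}

For $0\leq p_{0}\leq p_{1}\leq1$ and $\lambda\in[0,1]$, we write
\[
\lambda_{0}:=1-\lambda,\qquad\lambda_{1}:=\lambda,\qquad q:=\lambda_{0}\lambda_{1},\qquad s:=p_{1}-p_{0},\qquad p:=\lambda_{0}p_{0}+\lambda_{1}p_{1},
\]
and $\Delta f:=\lambda_{0}f(p_{0})+\lambda_{1}f(p_{1})-f(p)$.

\begin{proposition}[Invariant moduli]\label{prop:three-point}
Let $\sigma\in C^{2}([0,1])$ satisfy $\sigma(0)=\sigma'(0)=0$ and $\sigma''>0$. For $s\in(0,1)$, set
\[
A:=\sigma''(s),\qquad B:=\frac{\sigma'(s)}{s},\qquad C:=\frac{2\sigma(s)}{s^{2}},\qquad E:=e^{-\sigma'(s)^{2}/8}.
\]
Suppose that, for every such $s$, there is $y\in(0,\sqrt E]$ with
\begin{equation}\label{eq:criterion}
(1+y)^{2}C-2y(1+y)B+y^{2}A<EA.
\end{equation}
Then $\Delta f\geq q\sigma(s)$ for all $f\in\Kc$ and all $p_{0},p_{1},\lambda$.
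\end{proposition}

\begin{proof}
Let $m(f):=\min(\Delta f-q\sigma(s))$, the minimum being over $p_{0},p_{1},\lambda$. The set $\{m\geq0\}$ is closed, convex, and invariant under the addition of affine functions. It is also closed under maxima, as one sees by selecting the function which is larger at $p$. We prove that
\begin{equation}\label{eq:strict}
f=J_{\tau}g\ \text{ and }\ m(f)<0\qquad\Longrightarrow\qquad m(g)<m(f).
\end{equation}
This shows that $\{m\geq0\}$ is invariant under $J_{\tau}$. It also shows that this set contains $\fg=J_{\tau}\fg$, and hence all of $\Kc$.

Consider a negative minimum of $\Delta f-q\sigma(s)$. There $s>0$ and $0<\lambda<1$. The derivative in $p_{0}$ equals $\lambda_{0}(f'(p_{0})-f'(p))+q\sigma'(s)$, which tends to $-\infty$ as $p_{0}\downarrow0$. Thus $p_{0}>0$ at the minimum, and likewise $p_{1}<1$. Set $b_{i}:=f''(p_{i})>0$ and $b:=f''(p)>0$.

\textit{First-order conditions.}
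Stationarity in $p_{0}$ and $p_{1}$ gives
\begin{equation}\label{eq:first}
f'(p_{0})-f'(p)=-\lambda_{1}\sigma'(s),\qquad f'(p_{1})-f'(p)=\lambda_{0}\sigma'(s).
\end{equation}
In particular, $f'(p)=\sum_{i}\lambda_{i}f'(p_{i})$, and so
\begin{equation}\label{eq:source-term}
\Delta\bigl(\log\varphi(f')\bigr)=-\tfrac12q\,\sigma'(s)^{2}=4q\log E.
\end{equation}

\textit{Second-order conditions.}
Let $u_{0},u_{1},\ell\in\R$ and $\bar u:=\lambda_{0}u_{0}+\lambda_{1}u_{1}$. We move $(p_{0},p_{1},\lambda)$ along a line with velocity $(u_{0},u_{1},\ell/s)$. Then $p$ has velocity $\bar u+\ell$ and acceleration $2\ell(u_{1}-u_{0})/s$. By \eqref{eq:first}, the second derivatives along this line are
\begin{align*}
(\Delta f)''&=\textstyle\sum_{i}\lambda_{i}b_{i}u_{i}^{2}-b(\bar u+\ell)^{2}+2B\ell(\lambda_{0}u_{1}+\lambda_{1}u_{0}),\\
(q\sigma)''&=Aq(u_{1}-u_{0})^{2}+2B\ell(\lambda_{0}-\lambda_{1})(u_{1}-u_{0})-C\ell^{2}.
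\end{align*}
Their difference is nonnegative, that is,
\[
\sum_{i}\lambda_{i}b_{i}u_{i}^{2}\geq Aq(u_{1}-u_{0})^{2}+b(\bar u+\ell)^{2}-2B\ell\bar u-C\ell^{2}.
\]
The two choices $\ell=0$ and $\ell=-(1+1/y)\bar u$ give
\begin{equation}\label{eq:second}
\sum_{i}\lambda_{i}b_{i}u_{i}^{2}\geq Aq(u_{1}-u_{0})^{2}+S\bar u^{2},\qquad
S:=\max\left\{b,\ \frac{b+2y(1+y)B-(1+y)^{2}C}{y^{2}}\right\}.
\end{equation}
We claim that $\max\{A,S\}>b/E$. This is clear if $b<EA$. If $b\geq EA$, then \eqref{eq:criterion} and $y^{2}\leq E$ yield $S>A+(b-EA)/y^{2}\geq b/E$.

\textit{Conclusion.}
Equip $\R^{2}$ with the inner product with weights $\lambda_{0},\lambda_{1}$, and let $\Pi$ be the orthogonal projection onto the constants. Inequality \eqref{eq:second} reads $\operatorname{diag}(b_{0},b_{1})\succeq A(\Id-\Pi)+S\Pi$. The logarithm is operator monotone, so we may apply it to both sides. Evaluating the resulting quadratic forms at $(1,1)$ and $(-1,1)$, we get
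\[
\sum_{i}\lambda_{i}\log b_{i}\geq\max\bigl\{\log S,\ 4q\log A+(1-4q)\log S\bigr\}.
\]
Since $S\geq b$ and $0<4q\leq1$, it follows that
\[
\Delta(\log f'')\geq4q\log\frac{\max\{A,S\}}{b}>-4q\log E.
\]
Together with \eqref{eq:J} and \eqref{eq:source-term}, this gives $\Delta f>\Delta g$ at the minimum point, which proves \eqref{eq:strict}.
\end{proof}

\subsection{An explicit profile}

\begin{proposition}[The upper bound on $C_{*}$]\label{prop:explicit}
We have
\[
\kappa_{*}\geq\int_{\R}\Bigl(\frac{8}{9-e^{-t^{2}/6}}\Bigr)^{3}e^{-t^{2}/2}\dd t>2.388>\frac1{0.419}.
\]
\end{proposition}

\begin{proof}
We define the following functions of $t\geq0$:
\[
x:=e^{-t^{2}/6},\qquad y:=\frac{x^{2}}3,\qquad\beta:=\Bigl(\frac{9-x}8\Bigr)^{3},\qquad A:=\frac{\beta}{x^{3}}\geq1,\qquad h:=\int_{0}^{t}\frac{\mathrm{d}r}{A(r)}.
\]
With a dot for the derivative in $t$,
\begin{equation}\label{eq:dots}
\dot A=\frac{9tA}{9-x},\qquad\dot y=-\frac23ty,\qquad\dot\beta=y^{2}\dot A.
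\end{equation}
Let $R:=h(\infty)$, so that the integral in the statement is $2R$. Define $\theta$ on $[0,R)$ by $\theta(0)=0$ and $\theta'(h(t))=t$. Then $\theta''(h)=A$. For $0<a<R$, we take $\sigma(s):=2\theta(as)/a$.

At the point where $as=h(t)$, we have $\sigma'(s)=2t$, so $E=x^{3}\geq y^{2}$. The three quantities $\sigma''$, $\sigma'/s$, and $2\sigma/s^{2}$ equal $2a$ times $A$, $t/h$, and $2\theta(h)/h^{2}$. Set $m:=h/(1+y)$. After multiplication by $m^{2}/(2a)$, condition \eqref{eq:criterion} becomes
\[
Z:=m^{2}(\beta-y^{2}A)-2\theta(h)+2(h-m)t>0\qquad(t>0).
\]
We have $Z(0)=0$. The identities $\dot\beta=y^{2}\dot A$ and $1=A\dot h=A\bigl((1+y)\dot m+m\dot y\bigr)$ give
\[
\dot Z=2(hN-t)\,\dot m,\qquad N:=\frac{\beta+yA}{1+y}=A\,\frac{x^{3}+y}{1+y}.
\]
Since $\dot m>0$, it is enough to show that $h>t/N$. Both sides vanish at zero, so we compare their derivatives. The required inequality is $t\dot N>N(A-N)/A$, where
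\[
\dot N=y\dot A+\frac{(A-\beta)\dot y}{(1+y)^{2}},\qquad A-N=A\,\frac{1-x^{3}}{1+y}.
\]
We insert \eqref{eq:dots} and multiply by $(1+y)^{2}/(Ay)$. The inequality becomes
\[
t^{2}\left[\frac{(3+x^{2})^{2}}{9-x}-\frac23(1-x^{3})\right]>(1+3x)(1-x^{3})\qquad(0<x<1).
\]
The bracket is positive, and $t^{2}=-6\log x\geq12(1-x)/(1+x)$. It therefore suffices to observe that
\begin{multline*}
12(3+x^{2})^{2}-8(1-x^{3})(9-x)-(1+3x)(1+x)(1+x+x^{2})(9-x)\\
=(1-x)(27-9x-4x^{2}+13x^{3}-3x^{4})>0.
\end{multline*}

Thus Proposition \ref{prop:three-point} applies. Since $\sigma(s)\geq as^{2}$, every member of $\Kc$ is $2a$-convex, and we let $a\uparrow R$. Finally, the binomial series gives
\[
2R=\sqrt{2\pi}\,\Bigl(\frac89\Bigr)^{3}\sum_{n\geq0}\binom{n+2}{2}\frac{9^{-n}}{\sqrt{1+n/3}}
>\sqrt{2\pi}\,\Bigl(\frac89\Bigr)^{3}(1+0.2886+0.0573+0.0096+0.0014)>2.388.\qedhere
\]
\end{proof}

\section{Approximation and proof of the support--curvature estimate}\label{sec:upper}

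We use two classical results. By Pr\'ekopa's theorem \cite{Prekopa}, integrating a log-concave function over some of its variables gives a log-concave function of the others. By McCann's theorem \cite{McCann}, two gradients of convex functions which push an absolutely continuous probability measure to the same measure agree almost everywhere with respect to the first measure.

\subsection{Stability}

\begin{lemma}[Passing to the limit]\label{lem:stability}
Let $\Phi_{n}:\R^{d}\to\R$ be convex functions with a common Lipschitz constant and with $\partial_{11}\Phi_{n}\leq c$. Let $X_{n},Y_{n}$ be random vectors whose laws converge weakly to probability measures $\mu,\nu$. Suppose that, almost surely,
\begin{equation}\label{eq:almost-subgradient}
\Phi_{n}(x)\geq\Phi_{n}(X_{n})+\langle Y_{n},x-X_{n}\rangle-Z_{n}\qquad(x\in\R^{d}),
\end{equation}
where $Z_{n}\geq0$ and $\mathbb{E}Z_{n}\to0$. Then there exist a convex function $\overline\Phi:\R^{d}\to\R$ with $\partial_{11}\overline\Phi\leq c$ and a coupling $(X,Y)$ of $\mu$ and $\nu$ such that $Y\in\partial\overline\Phi(X)$ almost surely.
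\end{lemma}

\begin{proof}
Along a subsequence, $\Phi_{n}-\Phi_{n}(0)$ converges locally uniformly to some $\overline\Phi$, and $(X_{n},Y_{n},Z_{n})$ converges in law to some $(X,Y,0)$. By Skorokhod's representation theorem, we may assume that the latter convergence is almost sure. Both \eqref{eq:almost-subgradient} and the second-difference bound then pass to the limit.
\end{proof}

\subsection{Sources on finitely many lines}

\begin{proposition}[Approximate potentials]\label{prop:lines}
Let $B=[0,1]\times B'$, where $B'\subset\R^{d-1}$ is a compact cube, and let $\nu=e^{-W}\mathbf{1}_{B}\dd y$ be a probability measure with $W$ continuous and convex on $B$. Let
\begin{equation}\label{eq:lines}
\mu=\sum_{k=1}^{N}\omega_{k}(t)\dd t\otimes\delta_{z_{k}}\qquad(\omega_{k}\in\Wc,\ z_{k}\in\R^{d-1})
\end{equation}
be a probability measure, and let $\tau>0$. Then there exist a convex function $\Phi$ with subgradients in $B$ and $\partial_{11}\Phi\leq C_{*}$, a coupling $(X,Y)$ of $\mu$ and $\nu$, and a random variable $Z\geq0$ with $\mathbb{E}Z\leq N\tau$, which together satisfy \eqref{eq:almost-subgradient}.
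\end{proposition}

\begin{proof}
In this proof, constants may depend on $\mu$, $\nu$, and $\tau$. For $\xi\in\R^{N}$, set
\[
S(y',\xi):=\tau\log\sum_{j}e^{(\xi_{j}+\langle z_{j},y'\rangle)/\tau},\qquad
G_{k}(p,\xi):=-\tau\log\int_{B'}e^{(\langle z_{k},y'\rangle-S(y',\xi))/\tau-W(p,y')}\dd y'.
\]
The function $S$ is jointly convex, so $G_{k}$ is convex by Pr\'ekopa's theorem. It is also continuous, and $|G_{k}(p,\xi)-\max_{j}\xi_{j}|\leq C$. For $f=(f_{1},\ldots,f_{N})\in\Kc^{N}$, let
\[
g_{k}:=G_{k}(\cdot,f(\cdot)),\qquad\Gamma_{k}f:=J_{\tau}^{\omega_{k}}g_{k}.
\]
By Lemmas \ref{lem:composition} and \ref{lem:weights}, $\Gamma$ maps $\Kc^{N}$ into itself.

\textit{A fixed point.}
Let $\Osc f:=\max_{k,p}f_{k}(p)-\min_{k,p}f_{k}(p)$. We have $\osc g_{k}\leq\Osc f+2C$, and hence $\osc\Gamma_{k}f\leq C'(1+\sqrt{\Osc f})$. Integration of the equation for $\Gamma_{k}f$ gives $\int_{\R}\omega_{k}=\int_{0}^{1}e^{(\Gamma_{k}f-g_{k})/\tau}$. Therefore $\Gamma_{k}f$ takes somewhere the value
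\[
\tau\log\int_{\R}\omega_{k}-\tau\log\int_{0}^{1}e^{-g_{k}/\tau}.
\]
The differences between these $N$ numbers are bounded independently of $f$, because $\|g_{k}-g_{j}\|\leq2C$. We conclude that $\Osc\Gamma f\leq C''(1+\sqrt{\Osc f})$.

For large $R$, the continuous map $f\mapsto\Gamma f-(\Gamma_{1}f)(0)$ thus sends the closed convex set $\{f\in\Kc^{N}:f_{1}(0)=0,\ \Osc f\leq R\}$ into a relatively compact subset of itself. By Schauder's theorem, there are $f\in\Kc^{N}$ and $c\in\R$ with $\Gamma_{k}f=f_{k}+c$ for all $k$. This means that the $f_{k}$ are steep and
\begin{equation}\label{eq:system}
\omega_{k}(f_{k}')f_{k}''=e^{c/\tau}\int_{B'}\pi_{k}(p,y')e^{-W(p,y')}\dd y',\qquad
\pi_{k}(p,y'):=e^{(f_{k}(p)+\langle z_{k},y'\rangle-S(y',f(p)))/\tau}.
\end{equation}
Since $\sum_{k}\pi_{k}=1$, summation over $k$ and integration in $p$ show that $c=0$.

\textit{The coupling.}
Let $Y=(P,Y')$ have law $\nu$. Given $Y$, choose an index $k$ with probability $\pi_{k}(Y)$, and set $X:=(f_{k}'(P),z_{k})$. By \eqref{eq:system}, $X$ has law $\mu$. Define
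\[
\Psi(p,y'):=\max_{j}\bigl(f_{j}(p)+\langle z_{j},y'\rangle\bigr),\qquad
\Phi(x):=\max_{y\in B}\bigl(\langle x,y\rangle-\Psi(y)\bigr),
\]
and $Z:=\Psi(Y)-f_{k}(P)-\langle z_{k},Y'\rangle\geq0$. Since $S\geq\Psi$, an index which produces the value $Z=\zeta$ is chosen with probability at most $e^{-\zeta/\tau}$. Hence $\mathbb{E}Z\leq N\tau$. Convexity of $f_{k}$ gives $\Psi(y)\geq\Psi(Y)+\langle X,y-Y\rangle-Z$ on $B$, so $\Phi(X)\leq\langle X,Y\rangle-\Psi(Y)+Z$. Combined with $\Phi(x)\geq\langle x,Y\rangle-\Psi(Y)$, this is \eqref{eq:almost-subgradient}.

\textit{The second differences.}
All $f_{j}$ are $\kappa_{*}$-convex, so $\Psi-\kappa_{*}p^{2}/2$ is convex. Let $y_{\pm}=(p_{\pm},y_{\pm}')$ attain the maximum in the definition of $\Phi(x\pm he_{1})$. Testing $\Phi(x)$ with their midpoint gives
\[
\Phi(x+he_{1})+\Phi(x-he_{1})-2\Phi(x)\leq h(p_{+}-p_{-})-\frac{\kappa_{*}}4(p_{+}-p_{-})^{2}\leq\frac{h^{2}}{\kappa_{*}}.\qedhere
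\]
\end{proof}

\subsection{Proof of the estimates in Theorem \ref{thm:main}}

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:main-lip}]
We may assume that $d\geq2$, by passing to $\mu\otimes\gamma_{1}$ and $\nu\otimes\delta_{0}$. If $w_{K}(v)=0$, then $\langle\nabla\Phi,v\rangle$ is almost everywhere constant, and \eqref{eq:main} holds. Otherwise, choose an invertible matrix $L$ with $Le_{1}=v/\sqrt{\langle Qv,v\rangle}$, replace $\Phi$ by $\Phi\circ L/w_{K}(Le_{1})$, and subtract a multiple of $x_{1}$. This reduces \eqref{eq:main} to the claim that $\partial_{11}\Phi\leq C_{*}$ when $\langle Qe_{1},e_{1}\rangle=1$ and $K\subset B=[0,1]\times B'$ for a cube $B'$.

Let $b$ be the centre of $B$, and let $Y\sim\nu$ and $G\sim\gamma_{d}$ be independent. The vector $(1-1/n)Y+b/n+G/n^{2}$ has a positive, continuous, log-concave density, and it lies in $B$ with probability tending to one. Its laws $\nu_{n}$ conditioned on $B$ are admissible in Proposition \ref{prop:lines}, and they converge weakly to $\nu$.

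Let $\mu^{z}$ be the conditional law of $x_{1}$ under $\mu$, given $(x_{2},\ldots,x_{d})=z$. By the law of large numbers, $\mu$ is a weak limit of finite averages of the measures $\mu^{z}\otimes\delta_{z}$. The density of $\mu^{z}$ is $\varphi e^{\psi}$ for a finite convex function $\psi$. Since $\psi$ is a countable supremum of affine functions, this density is an increasing limit of weights in $\Wc$. Hence $\mu$ is a weak limit of probability measures $\mu_{n}$ of the form \eqref{eq:lines}.

We apply Proposition \ref{prop:lines} to $\mu_{n}$ and $\nu_{n}$, with $N\tau=1/n$, and then Lemma \ref{lem:stability}. This gives a convex function $\overline\Phi$ with $\partial_{11}\overline\Phi\leq C_{*}$ and $(\nabla\overline\Phi)_{\#}\mu=\nu$. By McCann's theorem and the positivity of the density of $\mu$, the difference $\Phi-\overline\Phi$ is constant. This proves \eqref{eq:main}. In particular, $0\preceq\mathrm{D}^{2}\Phi\preceq C_{*}\sqrt{\|Q\|_{\mathrm{op}}}\diam(K)\Id$ in the sense of distributions, which implies \eqref{eq:main-lip}.
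\end{proof}

\section{Sharpness in dimension three}\label{sec:sharp}

\subsection{Schemes}

A \emph{scheme} is a finite rooted tree with the following data. The root $o$ is not a leaf, and every internal node $j$ has two children $j_{-}$ and $j_{+}$. Every node carries a number $a_{j}$, the weight $\omega_{j}:=\varphi(\cdot-a_{j})$, and a function $\bar f_{j}\in\Cc$. At a leaf, $\bar f_{j}-\fg-a_{j}p$ is constant. An internal node also carries a number $\tau_{j}>0$ and one of the two operations
\[
g_{j}(\xi):=\max\{\xi_{j_{-}},\xi_{j_{+}}\}\qquad\text{or}\qquad g_{j}(\xi):=\tfrac12(\xi_{j_{-}}+\xi_{j_{+}}),
\]
where $\xi$ is a vector indexed by the nodes. At such a node, we require that $\bar f_{j}=J_{\tau_{j}}^{\omega_{j}}g_{j}(\bar f)$.

\begin{lemma}[Density of schemes]\label{lem:schemes}
The root functions $\bar f_{o}$ of schemes form a dense subset of $\Kc$.
\end{lemma}

\begin{proof}
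They belong to $\Kc$ and include $\fg$. Adding $ap+b$ to every $\bar f_{j}$, and $a$ to every $a_{j}$, produces another scheme. Joining two schemes with root functions $f$ and $g$ under a new root produces $J_{\tau}\max\{f,g\}$ or $J_{\tau}((f+g)/2)$, and in particular $J_{\tau}f$. By Lemma \ref{lem:resolvent}(iv), we may let $\tau\downarrow0$. Since the operations \eqref{eq:operations} are continuous, the closure of the set of root functions is invariant under all of them.
\end{proof}

\subsection{A planar cell decomposition}

Fix a scheme and an integer $M\geq0$. On the square $[0,1]^{2}$, with coordinates $y_{2},y_{3}$, we write $r:=y_{2}+y_{3}$ and $\vartheta:=y_{2}/r$. Let $\nu_{M}'$ be the log-concave probability measure on the square which is proportional to
\[
r^{M}\dd y_{2}\dd y_{3}=r^{M+1}\dd r\dd\vartheta.
\]
We assign a dyadic interval $\Theta_{j}$ with midpoint $\vartheta_{j}$ to each node. We take $\Theta_{o}:=[0,1]$, and $\Theta_{j_{-}},\Theta_{j_{+}}$ are the left and right halves of $\Theta_{j}$. Let $n(j)$ be the height of the subtree rooted at $j$, so that leaves have height zero, and let $\rho_{j}:=\eps^{3n(j)}$ for a small $\eps>0$. For internal nodes, set
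\[
T_{j}:=(M+2)\tau_{j},\qquad T:=\min_{j}T_{j},\qquad
L_{j}:=\begin{cases}\eps/\rho_{j},&\text{if $g_{j}$ is the maximum},\\ 1/(\eps\rho_{j}),&\text{if $g_{j}$ is the average}.\end{cases}
\]
We define affine functions $\alpha_{j}$ of $(y_{2},y_{3})$ by
\begin{equation}\label{eq:alpha}
\alpha_{o}:=0,\qquad\alpha_{j_{\pm}}:=\alpha_{j}\pm L_{j}r(\vartheta-\vartheta_{j})+T_{j}\Bigl(\frac r{\rho_{j}}-1\Bigr).
\end{equation}
The \emph{cell} of $j$ is the set where $\xi_{j}+\alpha_{j}\geq\xi_{k}+\alpha_{k}$ for all nodes $k$. We denote its $\nu_{M}'$-measure by $m_{j}(\xi)$.

\begin{lemma}[Masses of the cells]\label{lem:cells}
For small $\eps$, the gradients $z_{j}:=\nabla\alpha_{j}$ are distinct. Moreover, there are numbers $c_{j}(\eps)>0$ such that, uniformly on $\{\max\xi-\min\xi\leq T/2\}$,
\[
\lim_{\eps\downarrow0}\frac{m_{j}(\xi)}{c_{j}(\eps)}=
\begin{cases}1,&\text{if $j$ is a leaf},\\[1ex]
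\Bigl(1+\dfrac{\xi_{j}-g_{j}(\xi)}{T_{j}}\Bigr)^{M+2},&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
If $j$ lies strictly below $i$ and $\vartheta\in\Theta_{j}$, then all angular terms in \eqref{eq:alpha} along the path from $i$ to $j$ are nonnegative. Hence
\begin{equation}\label{eq:ancestor}
\alpha_{j}-\alpha_{i}\geq T_{i}r/\rho_{i}-O(1).
\end{equation}
An internal node $k$ strictly below $i$ satisfies $L_{k}+1/\rho_{k}\leq2\eps L_{i}$. Therefore, for $k$ in the subtree of $i_{+}$ and $k'$ in the subtree of $i_{-}$,
\begin{equation}\label{eq:cousin}
\alpha_{k}-\alpha_{k'}=2L_{i}r\bigl(\vartheta-\vartheta_{i}+O(\eps)\bigr)+O(1).
\end{equation}
In both formulas, $O(1)$ comes only from the constant terms of the affine functions. This shows that the gradients are distinct.

The masses do not change when a constant is added to all $\xi_{k}$. By compactness, it is thus enough to prove convergence along sequences $\eps\downarrow0$ and $\xi^{\eps}\to\xi$. Fix a node $j$ and write $r=\rho_{j}R$. If $j$ is a leaf or carries the maximum, we use the coordinates $(R,\vartheta)$. If it carries the average, we use $(R,Y)$, where $Y:=L_{j}r(\vartheta-\vartheta_{j})$, so that $\vartheta=\vartheta_{j}+\eps Y/R\to\vartheta_{j}$. Up to factors which depend only on $\eps$, the measure is $R^{M+1}\dd R\dd\vartheta$ in the first case and $R^{M}\dd R\dd Y$ in the second. We fix a point with $R>0$ in these coordinates and determine whether it lies in the cell of $j$ for small $\eps$.

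\textit{Nodes outside the subtree of $j$.}
For every proper ancestor $i$ of $j$, we have $r/\rho_{i}\geq R\eps^{-3}$ and $L_{i}r\geq R\eps^{-2}$. If the limit of $\vartheta$ is interior to $\Theta_{j}$, then \eqref{eq:ancestor} and \eqref{eq:cousin} give $\alpha_{j}-\alpha_{k}\to+\infty$ for every $k$ outside the subtree of $j$. If $\vartheta\notin\Theta_{j}$, then $\vartheta_{i}$ separates $\vartheta$ from the interior of $\Theta_{j}$ for some ancestor $i$, and \eqref{eq:cousin} excludes the point from the cell. This proves the assertion for leaves, because the sector $\{\vartheta\in\Theta_{j}\}$ has positive measure.

\textit{Nodes below $j$.}
Let $j$ be internal. For an internal node $k$ strictly below $j$, we have $r/\rho_{k}\leq R\eps^{3}$ and $L_{k}r\leq R\eps^{2}$. Thus $\alpha_{k_{\pm}}-\alpha_{k}\to-T_{k}$, and eventually $\xi_{k_{\pm}}^{\eps}+\alpha_{k_{\pm}}<\xi_{k}^{\eps}+\alpha_{k}$. It remains only to compare $j$ with its children, which gives the condition
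\begin{equation}\label{eq:children}
T_{j}(R-1)+\max_{\pm}\bigl(\xi_{j_{\pm}}^{\eps}\pm L_{j}r(\vartheta-\vartheta_{j})\bigr)\leq\xi_{j}^{\eps}.
\end{equation}
This condition implies $T_{j}R+L_{j}r|\vartheta-\vartheta_{j}|\leq3T_{j}/2$. The rescaled cells are therefore uniformly bounded, and dominated convergence applies.

Set $R_{*}:=1+(\xi_{j}-g_{j}(\xi))/T_{j}\geq1/2$. For the maximum, $L_{j}r=\eps R\to0$, and the limiting cell is $\{\vartheta\in\Theta_{j},\ 0<R\leq R_{*}\}$. For the average, \eqref{eq:children} gives the triangle
\[
0<R\leq R_{*}-\frac1{T_{j}}\Bigl|Y+\frac{\xi_{j_{+}}-\xi_{j_{-}}}2\Bigr|.
\]
In both cases, the measure of the limiting cell is a constant multiple of $R_{*}^{M+2}$.
\end{proof}

\subsection{From schemes to Brenier maps}

\begin{proposition}[Realisation of a scheme]\label{prop:realisation}
Let $D:=\max_{j,k}\|\bar f_{j}-\bar f_{k}\|$, and suppose that $\delta>0$ satisfies
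\begin{equation}\label{eq:delta}
D+2\delta\leq T/2,\qquad n(o)(D+2\delta)^{2}<\delta T.
\end{equation}
For small $\eps$, there exist numbers $\beta_{j}>0$ and steep functions $f_{j}\in C^{2}((0,1))$ with $\|f_{j}-\bar f_{j}\|\leq\delta$ and
\begin{equation}\label{eq:exact}
\beta_{j}\,\omega_{j}(f_{j}')f_{j}''=m_{j}(f(p))>0\qquad(0<p<1).
\end{equation}
At the root, they satisfy
\begin{equation}\label{eq:root}
\bigl|\log\bigl(\omega_{o}(f_{o}')f_{o}''\bigr)-\log\bigl(\omega_{o}(\bar f_{o}')\bar f_{o}''\bigr)\bigr|\leq3\delta/\tau_{o}.
\end{equation}
\end{proposition}

\begin{proof}
On $\{\max\xi-\min\xi\leq D+2\delta\}$, we define error terms $E_{j}$ by
\[
\frac{m_{j}(\xi)}{c_{j}(\eps)}=
\begin{cases}\exp E_{j}(\xi),&\text{if $j$ is a leaf},\\
\exp\bigl((\xi_{j}-g_{j}(\xi)-E_{j}(\xi))/\tau_{j}\bigr),&\text{otherwise}.\end{cases}
\]
For small $\eps$, they are well defined by Lemma \ref{lem:cells}, and they are continuous because the $z_{j}$ are distinct. At a leaf, $E_{j}\to0$ uniformly as $\eps\downarrow0$. At an internal node, the inequality $|\log(1+x)-x|\leq x^{2}$ for $|x|\leq1/2$ gives
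\[
|E_{j}|\leq(D+2\delta)^{2}/T+o(1).
\]
Given $f$ with $\max_{j}\|f_{j}-\bar f_{j}\|\leq\delta$, we define $\tilde f$ from the leaves upwards by
\[
\tilde f_{j}:=\begin{cases}\bar f_{j}(0)+P_{\omega_{j}}\bigl(E_{j}(f)\bigr),&\text{if $j$ is a leaf},\\
J_{\tau_{j}}^{\omega_{j}}\bigl(g_{j}(\tilde f)+E_{j}(f)\bigr),&\text{otherwise}.\end{cases}
\]
With zero error terms, this recursion returns $\bar f$. Since $P_{\omega_{j}}$ is continuous at zero, and $g_{j}$ and the resolvents are nonexpansive, induction on the height gives
\[
\|\tilde f_{j}-\bar f_{j}\|\leq n(j)(D+2\delta)^{2}/T+o(1)\leq\delta
\]
for small $\eps$, uniformly in $f$. The map $f\mapsto\tilde f$ is continuous and has relatively compact image, so it has a fixed point by Schauder's theorem. A fixed point satisfies \eqref{eq:exact}. Finally, $\tau_{o}\log(\omega_{o}(f_{o}')f_{o}'')=f_{o}-g_{o}(f)-E_{o}(f)$ and $|E_{o}|\leq\delta$, which gives \eqref{eq:root}.
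\end{proof}

For $d\geq3$, let $\nu_{M}$ be the probability measure on $[0,1]^{d}$ with density proportional to $(y_{2}+y_{3})^{M}$. Let $\nu_{M,\eta}$ be its image under $\Sigma_{\eta}:=\operatorname{diag}(1,\eta,\ldots,\eta)$. The support of $\nu_{M,\eta}$ is a box of width one along $e_{1}$, whose diameter tends to one as $\eta\downarrow0$.

\begin{lemma}[Smoothing the source]\label{lem:smoothing}
Let $(f_{j})$ be as in Proposition \ref{prop:realisation}, let $c>0$, and suppose that $f_{o}$ is not $(1/c)$-convex. For every sufficiently small $\eta>0$, there is a finite mixture of translates of $\gamma_{d}$ whose Brenier potential to $\nu_{M,\eta}$ does not satisfy $\partial_{11}\Phi\leq c$.
\end{lemma}

\begin{proof}
We regard the $z_{j}$ as vectors in $\R^{d-1}$ by appending zeros. The function
\[
\Psi(y):=\max_{j}\bigl(f_{j}(y_{1})+\alpha_{j}(y_{2},y_{3})\bigr)
\]
is convex on $[0,1]^{d}$. For almost every $y$, the maximum is attained at a single node $j$, and then $\nabla\Psi(y)=(f_{j}'(y_{1}),z_{j})$. By \eqref{eq:exact}, $\nabla\Psi$ pushes $\nu_{M}$ to $\mu_{0}$, where
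\[
\mu_{\eta}:=\sum_{j}\beta_{j}\,\mathcal{N}\bigl((a_{j},z_{j}),\Sigma_{\eta}^{2}\bigr)\qquad(\eta\geq0).
\]
For $\eta>0$, let $\Phi_{\eta}$ be the Brenier potential from $\mu_{\eta}$ to $\nu_{M}$. Then $\Phi_{\eta}\circ\Sigma_{\eta}$ is the Brenier potential from a finite mixture of translates of $\gamma_{d}$ to $\nu_{M,\eta}$, and it has the same second differences along $e_{1}$.

Suppose that $\partial_{11}\Phi_{\eta}\leq c$ along a sequence $\eta\downarrow0$. Lemma \ref{lem:stability}, with $Z_{n}=0$, gives a convex function $\overline\Phi$ with $\partial_{11}\overline\Phi\leq c$ and a coupling $(X,Y)$ of $\mu_{0}$ and $\nu_{M}$ with $Y\in\partial\overline\Phi(X)$. Since $\nu_{M}$ is absolutely continuous, $X$ is almost surely the gradient at $Y$ of the Legendre transform of $\overline\Phi$. McCann's theorem then gives $X=\nabla\Psi(Y)$.

The cell of the root has positive mass for every $p$. Hence, for almost every $p$, the convex function $t\mapsto\overline\Phi(t,z_{o})$ has derivative $p$ at $t=f_{o}'(p)$. This derivative is $c$-Lipschitz, so $|p-\tilde p|\leq c\,|f_{o}'(p)-f_{o}'(\tilde p)|$ for almost all $p,\tilde p$. Thus $f_{o}$ is $(1/c)$-convex, contrary to the assumption.
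\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm:main}]
Let $0<c<C_{*}$. Some member of $\Kc$ is not $(1/c)$-convex, and this is an open condition in $\Cc$. By Lemma \ref{lem:schemes}, there are a scheme and $\delta>0$ such that no function within distance $\delta$ of $\bar f_{o}$ is $(1/c)$-convex. Condition \eqref{eq:delta} holds for large $M$, since $T=(M+2)\min_{j}\tau_{j}$. Proposition \ref{prop:realisation} and Lemma \ref{lem:smoothing} now give admissible data with $Q=\Id$, $w_{K}(e_{1})=1$, and $\diam(K)$ arbitrarily close to one, for which $\Lip(\nabla\Phi)\geq\operatorname{ess\,sup}\partial_{11}\Phi>c$. We let $c\uparrow C_{*}$.
\end{proof}

\section{Failure of the one-dimensional coefficient}\label{sec:failure}

\subsection{The linearised resolvent}

In this section, parity refers to the reflection $p\mapsto1-p$, and $\ell(p):=p-1/2$. Consider the Hilbert space of locally absolutely continuous functions $k$ on $(0,1)$ with $\int_{0}^{1}(Ik'^{2}+k^{2})<\infty$. For $h\in L^{2}(0,1)$, let $k=\Rc h$ be the element of this space which satisfies
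\[
\int_{0}^{1}(Ik'\psi'+k\psi)=\int_{0}^{1}h\psi
\]
for all $\psi$ in the space. The operator $\Rc$ is a positive, injective, self-adjoint contraction of $L^{2}(0,1)$. It preserves parity, and its fixed points are the constants. Testing with $\psi\in C^{1}([0,1])$ gives
\begin{equation}\label{eq:linear}
I(p)k'(p)=\int_{0}^{p}(k-h)=-\int_{p}^{1}(k-h).
\end{equation}
Hence $|k'(p)|\leq C\|h\|_{L^{2}}\min\{p,1-p\}^{-1/2}$, and $\Rc:L^{2}(0,1)\to\Cc$ is compact. If $h$ is bounded, then \eqref{eq:linear} shows that $\Rc h$ is Lipschitz. It is the only Lipschitz solution of \eqref{eq:linear}, because integration by parts gives $\int_{0}^{1}(Ik'^{2}+k^{2})=0$ for the difference $k$ of two solutions.

\begin{lemma}[Linearisation]\label{lem:linearisation}
Let $h\in\Cc$. If $g_{\eps}=\fg+\eps h+o(\eps)$ in $\Cc$ as $\eps\downarrow0$, then $J_{1}g_{\eps}=\fg+\eps\Rc h+o(\eps)$ in $\Cc$.
\end{lemma}

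\begin{proof}
Since $J_{1}$ is nonexpansive, we may assume that $g_{\eps}=\fg+\eps h$, and then $f:=J_{1}g_{\eps}=\fg+\eps k_{\eps}$ with $\|k_{\eps}\|\leq\|h\|$. The function $U:=F(f')$ satisfies $U(0)=0$, $U(1)=1$, and $U'=e^{\eps(k_{\eps}-h)}$. It follows that
\[
|U(p)-p|\leq C\eps\min\{p,1-p\},\qquad U(p)-p=\eps\int_{0}^{p}(k_{\eps}-h)+O(\eps^{2}).
\]
Moreover, $\eps k_{\eps}'(p)=F^{-1}(U(p))-F^{-1}(p)=\int_{p}^{U(p)}1/I$. By the first estimate, the $k_{\eps}$ have a common Lipschitz constant. By the second, every limit point solves \eqref{eq:linear}, and so it equals $\Rc h$.
\end{proof}

\begin{lemma}[An odd perturbation]\label{lem:odd}
There is a finite sum $\chi=\sum_{i=0}^{m}c_{i}\Rc^{i}\ell$ such that
\[
\bigl(\Rc^{2}|\chi|-\Rc|\chi|\bigr)(1/2)<0.
\]
\end{lemma}

\begin{proof}
By the spectral theorem, the even and the odd subspaces of $L^{2}(0,1)$ have orthonormal bases of eigenfunctions of $\Rc$. A nonconstant eigenfunction $e$ is Lipschitz, its eigenvalue is $1/(1+\lambda)$ with $\lambda>0$, and
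\[
Ie'=-\lambda\int_{0}^{p}e=\lambda\int_{p}^{1}e,\qquad\text{so that}\qquad(Ie')'=-\lambda e.
\]
For $p\geq1/2$, this gives $|e'(p)|\leq C\max_{[p,1]}|e|$. If $e(1)=0$, then $e$ would vanish near $1$, and hence everywhere by uniqueness for the differential equation. Thus $e(1)\neq0$, and in particular all eigenvalues are simple.

\textit{Density.}
Let $e$ be an odd eigenfunction. Since $I'=-F^{-1}$ and $(F^{-1})'=1/I$, integration by parts gives
\[
\lambda^{2}\int_{0}^{1}\ell e=\lambda\int_{0}^{1}Ie'=\lambda\int_{0}^{1}F^{-1}e=\int_{0}^{1}e'=2e(1)\neq0.
\]
The boundary terms vanish, because $e'$ is bounded and both $I$ and $IF^{-1}$ tend to zero at the endpoints. Let $(e_{n})$ be the odd eigenbasis, with eigenvalues $(r_{n})$. If an odd function $k$ is orthogonal to all $\Rc^{i}\ell$, then all moments of the finite signed measure $\sum_{n}\langle k,e_{n}\rangle\langle\ell,e_{n}\rangle\delta_{r_{n}}$ on $[0,1]$ vanish. This measure is then zero, and so $k=0$. We conclude that the finite sums $\sum_{i}c_{i}\Rc^{i}\ell$ are dense in the odd subspace.

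\textit{The sign.}
The functional $h\mapsto(\Rc^{2}h-\Rc h)(1/2)$ is bounded on $L^{2}(0,1)$, so it equals $\int_{0}^{1}\zeta h$ for some $\zeta\in L^{2}(0,1)$. It vanishes on odd functions and on constants. Hence $\zeta$ is even and has mean zero. A nonconstant even eigenfunction satisfies $e'(1/2)=0$, and therefore $e(1/2)\neq0$. The functional does not vanish on it, so $\zeta\neq0$. It follows that the symmetric set $\{\zeta<0\}$ has positive measure. The odd function $\chi_{0}:=\operatorname{sgn}(\ell)\mathbf{1}_{\{\zeta<0\}}$ satisfies $\int_{0}^{1}\zeta|\chi_{0}|<0$, and so does every $\chi$ sufficiently close to $\chi_{0}$ in $L^{2}(0,1)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:size} and \ref{thm:box}}

\begin{proof}[Proof of Theorem \ref{thm:box}]
Let $\chi$ be given by Lemma \ref{lem:odd}, and let $t>0$ be small. We define
\[
h_{m}^{\pm}:=\fg\pm tc_{m}\ell,\qquad h_{i}^{\pm}:=J_{1}h_{i+1}^{\pm}\pm tc_{i}\ell\quad(0\leq i<m),
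\]
and then
\[
g:=J_{1}\max\{h_{0}^{-},h_{0}^{+}\},\qquad\bar f_{o}:=J_{1}g.
\]
By Lemma \ref{lem:linearisation}, $h_{0}^{\pm}=\fg\pm t\chi+o(t)$, so the maximum is $\fg+t|\chi|+o(t)$. Two more applications of the lemma give, uniformly on $(0,1)$,
\begin{equation}\label{eq:expansion}
\log\bigl(\varphi(\bar f_{o}')\bar f_{o}''\bigr)=\bar f_{o}-g=t\bigl(\Rc^{2}|\chi|-\Rc|\chi|\bigr)+o(t).
\end{equation}

The constructions in the proof of Lemma \ref{lem:schemes} exhibit $\bar f_{o}$ as the root function of a scheme. Its tree does not depend on $t$, all $\tau_{j}$ equal $1$, $a_{o}=0$, and every $\bar f_{j}$ is within $O(t)$ of $\fg$. We take $M=0$, so that $T=2$ and the target is uniform, and $\delta:=t^{3/2}$. Since $D=O(t)$, condition \eqref{eq:delta} holds for small $t$.

Let $f_{o}$ be given by Proposition \ref{prop:realisation}. By \eqref{eq:root}, $\log(\varphi(f_{o}')f_{o}'')$ also has the expansion \eqref{eq:expansion}. Integration over $(0,1/2)$ gives $F(f_{o}'(1/2))=1/2+O(t)$, and hence $\varphi(f_{o}'(1/2))=(2\pi)^{-1/2}+O(t^{2})$. Therefore
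\[
f_{o}''(1/2)=\sqrt{2\pi}\,\Bigl(1+t\bigl(\Rc^{2}|\chi|-\Rc|\chi|\bigr)(1/2)+o(t)\Bigr)<\sqrt{2\pi}
\]
for small $t$. We fix such a $t$ and a number $c$ with $1/\sqrt{2\pi}<c<1/f_{o}''(1/2)$. Lemma \ref{lem:smoothing} gives the required example, once $\eta$ is so small that $\diam(K)<c\sqrt{2\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The upper bound is Proposition \ref{prop:explicit}. The lower bound follows by applying \eqref{eq:main} to the example of Theorem \ref{thm:box}.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{question}
What is the numerical value of $C_{*}$?
\end{question}

Every scheme gives a lower bound on $C_{*}$, and every closed class which contains $\fg$ and is invariant under \eqref{eq:operations} gives an upper bound. We do not expect the bound in Theorem \ref{thm:size} to be sharp, since the modulus in Proposition \ref{prop:three-point} depends on $\lambda$ only through the factor $\lambda(1-\lambda)$.

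\begin{question}
Is $C(2)=1/\sqrt{2\pi}$? Does \eqref{eq:main} hold with the constant $1/\sqrt{2\pi}$ for Gaussian sources, as conjectured in \cite{Gwozdz}, or even for all log-concave sources?
\end{question}

Our examples decide neither case. They use two transverse variables, and their sources are mixtures of widely separated Gaussians.

\begin{thebibliography}{99}

\bibitem{ALL}
O.~Alvarez, J.-M.~Lasry, and P.-L.~Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem{Berman}
R.~J.~Berman, \emph{The Sinkhorn algorithm, parabolic optimal transport and geometric Monge--Amp\`ere equations}, Numer. Math. \textbf{145} (2020), 771--836.

\bibitem{Brenier}
Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{Caffarelli}
L.~A.~Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000), 547--563.

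\bibitem{CP}
S.~Chewi and A.-A.~Pooladian, \emph{An entropic generalization of Caffarelli's contraction theorem via covariance inequalities}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 1471--1482.

\bibitem{DKPS}
N.~Deb, Y.-H.~Kim, S.~Pal, and G.~Schiebinger, \emph{Wasserstein mirror gradient flow as the limit of the Sinkhorn algorithm}, arXiv:2307.16421.

\bibitem{FGP}
M.~Fathi, N.~Gozlan, and M.~Prod'homme, \emph{A proof of the Caffarelli contraction theorem via entropic regularization}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No.~96.

\bibitem{GS}
N.~Gozlan and M.~Sylvestre, \emph{Global regularity estimates for optimal transport via entropic regularisation}, arXiv:2501.11382.

\bibitem{Gwozdz}
M.~Gw\'o\'zd\'z, \emph{Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets}, arXiv:2608.15906.

\bibitem{Gwozdz2}
M.~Gw\'o\'zd\'z, \emph{Caffarelli estimates under Lipschitz perturbations}, arXiv:2609.04052.

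\bibitem{Kolesnikov}
A.~V.~Kolesnikov, \emph{Mass transportation and contractions}, arXiv:1103.1479.

\bibitem{Korevaar}
N.~J.~Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{McCann}
R.~J.~McCann, \emph{Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J. \textbf{80} (1995), 309--323.

\bibitem{MS1}
D.~Mikulincer and Y.~Shenfeld, \emph{On the Lipschitz properties of transportation along heat flows}, Geometric Aspects of Functional Analysis, Lecture Notes in Math., vol.~2327, Springer, 2023, 269--290.

\bibitem{MS2}
D.~Mikulincer and Y.~Shenfeld, \emph{The Brownian transport map}, Probab. Theory Related Fields \textbf{190} (2024), 379--444.

\bibitem{Prekopa}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

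\end{thebibliography}

\end{document}
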